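\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mfC}{\mathbf{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bseta}{\boldsymbol\eta}
\newcommand{\na}{\nabla}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
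\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Non-branch singularities of stable minimal hypersurfaces]
{A short proof of the regularity theorem for branched stable minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wang and Zhang on varifold limits of two-sided stable minimal immersions whose singular sets have finite $\mcH^{n-2}$-measure. The theorem says that the non-branch singular set of such a limit has codimension at least three, is empty for $n=2$, and is discrete for $n=3$. We deduce the first two assertions from the local $L^2$ bound on the curvature, by scaling. For the third we use a subsolution of the Jacobi equation that is glued from three explicit functions of the unit normal. Neither the generalized Schoen inequality nor a sheeting theorem is needed.
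\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\iota\colon\Sigma^n\to\mbR^{n+1}$ be a two-sided minimal immersion, with image $M$, unit normal $\nu$ and second fundamental form $A$. It is \emph{stable} if its Jacobi operator $\mcL=\Delta+\abs A^2$ is nonpositive, that is,
\begin{equation}\label{eq:stability}
\int_\Sigma\abs A^2\varphi^2\leq\int_\Sigma\abs{\na\varphi}^2
\quad\text{for all compactly supported Lipschitz functions }\varphi\text{ on }\Sigma .
\end{equation}

In the absence of branching, limits of such hypersurfaces are smooth outside a set of codimension seven. After the curvature estimates of Schoen--Simon--Yau \cite{SSY75}, this was proved for embeddings by Schoen--Simon \cite{SS81} and Wickramasekera \cite{Wic14}. For immersions with an $\mcH^{n-2}$-null singular set it is a theorem of Minter--Xiao \cite{MX26}, which builds on work of Bellettini \cite{Bel25} and Hong--Li--Wang \cite{HLW24}.

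If the singular set is only required to have finite $\mcH^{n-2}$-measure, then branch points occur \cite{SW07}. In this class Wickramasekera \cite{Wic08} treated multiplicity at most two, and Bellettini \cite{Bel25} proved a sheeting theorem near a hyperplane of any multiplicity. Wang--Zhang \cite{WZ26} then found the optimal bound for the set of singular points of a limit that are not branch points. Luchese \cite{Luc26} and Stanbury \cite{Sta26} have since used their work to show that the whole singular set has codimension at least two.

The proof in \cite{WZ26} depends on a differential inequality for a carefully designed tilt function, and the verification of this inequality is long. The purpose of this paper is to give a short, self-contained proof of their theorem.

\subsection{Main result}

We begin with the setting of \cite{WZ26}.

\begin{definition}\label{def:class}
Let $n\geq2$ and let $U\subset\mbR^{n+1}$ be open. We call $M=\iota(\Sigma)\subset U$ \emph{admissible in $U$} if
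\begin{enumerate}[(i)]
\item the set $\Sing M=(\overline M\setminus M)\cap U$ is closed in $U$, and $\mcH^{n-2}(\Sing M)<\infty$;
\item $\iota\colon\Sigma\to U\setminus\Sing M$ is a proper, two-sided, stable minimal immersion of finite area.
\end{enumerate}
For $\Lambda<\infty$, the class $\mathscr V(\Lambda)$ consists of the varifolds $V=\abs{(M,\beta)}$ with $\norm V(B_2(0))\leq2^n\omega_n\Lambda$, where $M$ is admissible in $B_2(0)$ and the multiplicity $\beta$ is a positive integer on each connected component. Its closure under varifold convergence is $\overline{\mathscr V}(\Lambda)$.
\end{definition}

\begin{definition}\label{def:singular}
A \emph{hyperplane cone} is a finite sum $\sum_aq_a\abs{P_a}$, where the $P_a$ are hyperplanes through $0$ and the $q_a$ are positive integers. For a stationary integral varifold $V$, let $\Sing V$ be the set of points of $\spt\norm V$ near which $V$ is not a finite sum of smooth, properly embedded hypersurfaces with integer multiplicities. A point of $\Sing V$ is a \emph{branch point} if at least one tangent cone there is a hyperplane cone. The remaining points of $\Sing V$ form the \emph{non-branch singular set} $\Sing_eV$.
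\end{definition}

The following is \cite[Theorem 1.3]{WZ26}. We state it in all of $B_2(0)$ rather than in $B_1(0)$.

\begin{theorem}[Wang--Zhang]\label{thm:main}
Let $n\geq2$, $\Lambda<\infty$, and let $V_j=\abs{(M_j,\beta_j)}\in\mathscr V(\Lambda)$ with $0\in\overline{M_j}$. Then a subsequence of $V_j$ converges in $B_2(0)$ to a nonzero stationary integral varifold $V\in\overline{\mathscr V}(\Lambda)$, and:
\begin{enumerate}[\rm(i)]
\item if $n=2$, then $\Sing_eV=\emptyset$;
\item if $n\geq3$, then $\mcH^{n-3+\gamma}(\Sing_eV)=0$ for all $\gamma>0$, so $\dim_{\mcH}\Sing_eV\leq n-3$;
\item if $n=3$, then $\Sing_eV$ has no accumulation point in $B_2(0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The examples in \cite[Theorem 1.6]{WZ26} show that the exponent $n-3$ cannot be lowered. These examples and the sheeting theorem \cite[Theorem 1.9]{WZ26} are separate results, which we neither use nor reprove.
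\end{remark}

Parts (i) and (ii) will follow from a soft argument. For (iii) we need the next two theorems. We use them only for $n=3$, but their proofs are the same in all dimensions. In both, $n\geq3$ and $\mcN\subset\mbS^n$ is a nonempty finite set whose linear span has dimension at most three.

\begin{theorem}\label{thm:subsolution}
There is a Lipschitz function $F\colon\mbS^n\to\mbR$, negative on $\mcN$, such that $\mcL(F\circ\nu)\geq0$ weakly on every two-sided minimal immersed hypersurface of $\mbR^{n+1}$.
\end{theorem}

\begin{theorem}\label{thm:curvature}
There are $\varepsilon_0,C_0>0$, depending only on $n$ and $\mcN$, such that for every $M$ admissible in $B_1(0)$,
\[
\int_M\dist^2(\nu,\mcN)\leq\varepsilon_0
\quad\Longrightarrow\quad
\int_{M\cap B_{1/4}(0)}\abs A^2\,\abs X^{2-n}\leq C_0\Area(M).
\]
\end{theorem}

\subsection{Strategy of the proof}

Stability bounds $A$ locally in $L^2$, and a weak form of this bound passes to all blow-up limits of $V$. On a cone that is invariant in $n-2$ directions, a function homogeneous of degree $-1$ is locally square integrable only if it vanishes. Such a cone therefore has no curvature in the weak sense, and this forces it to be a hyperplane cone. Stratification then gives (i) and (ii). In \cite{WZ26} the same cones are classified by means of the sheeting theorem and the structure theory of stationary one-dimensional varifolds.

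The weak curvature used here is that of Hutchinson \cite{Hut86a}. That its vanishing gives a union of planes also goes back to him \cite{Hut86b} (see \cite{Aie24} for a corrected treatment); we include a direct proof for cones. The use of the $L^2$ curvature bound to exclude junctions is familiar from the slicing argument of \cite{SS81} (see also \cite{MX26}) and from the theory of stable Allen--Cahn interfaces \cite{Ton05}.

For (iii), we follow \cite{WZ26} in looking for a function of $\nu$ adapted to a finite set $\mcN$ of normals in a great two-sphere $\Gamma$. Identity \eqref{eq:composition} below and the role of the operator $\Delta_\Gamma+2$ are taken from that paper. Their function vanishes on $\mcN$, is comparable to $\dist(\cdot,\mcN)$, and is given by a single formula. Its Hessian has to be estimated in three regions, two of which split into degenerate and nondegenerate cases. We ask only for a subsolution that is negative on $\mcN$. Since subsolutions can be glued by taking maxima, there is no transition region to analyze, and three pieces suffice:
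\begin{itemize}
\item near $\mcN$, a regularized power of $\dist(\cdot,\mcN)$ with exponent less than one, which obeys a variant of Schoen's inequality \cite{Sch77,SS81};
\item near the rest of $\Gamma$, a logarithmic potential plus a large multiple of $t^2$, where $t$ is the distance to the span of $\Gamma$;
\item away from $\Gamma$, a large multiple of $t$.
\end{itemize}
The exponent is what makes the gluing possible. Because it is less than one, the first piece exceeds any given multiple of $t$ at a suitably small distance from $\Gamma$.

De Giorgi iteration on the hypersurface, a method introduced in this context by Bellettini \cite{Bel25}, then shows that $F\circ\nu$ is uniformly negative in a smaller ball. There $\Delta(F\circ\nu)\geq c\abs A^2$, and Theorem \ref{thm:curvature} follows by testing with the fundamental solution. This estimate rules out non-planar tangent cones directly, with no graphical representation.

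\subsection{Organization of the paper}

Section \ref{sec:prelim} contains background material. Theorem \ref{thm:subsolution} is proved in Section \ref{sec:subsolution}, Theorem \ref{thm:curvature} in Section \ref{sec:curvature}, and Theorem \ref{thm:main} in Section \ref{sec:regularity}. Parts (i) and (ii) of Theorem \ref{thm:main} do not depend on Sections \ref{sec:subsolution} and \ref{sec:curvature}.

\section{Preliminaries}\label{sec:prelim}

The following notation is used throughout.
\begin{itemize}
\item $B_r=B_r(0)$, and $\bseta_{X,r}(Y)=(Y-X)/r$. The orthogonal projection onto a subspace $L$ is $\pi_L$.
\item $\na$ and $\Delta$ are the gradient and Laplacian of $\Sigma$. Functions on $M$ are functions on $\Sigma$, and $\int_{M\cap E}$ is the integral over $\iota^{-1}(E)$ with respect to the induced volume.
\item $G=G(n,n+1)$ is the space of hyperplanes through $0$. We identify functions on $G$ with even functions on $\mbS^n$.
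\end{itemize}
Replacing each component of $\Sigma$ by $\beta$ copies of itself preserves admissibility, so we always take $\beta\equiv1$.

\subsection{Stable minimal hypersurfaces}

On a minimal hypersurface we have $\Delta\nu=-\abs A^2\nu$. For a fixed point $Y$ and $\rho\geq0$, the function $q=\abs{X-Y}^2+\rho^2$ satisfies $\Delta q=2n$ and $\abs{\na q}^2\leq4q$. Hence, where $q>0$,
\begin{equation}\label{eq:superharmonic}
\Delta q^{1-n/2}\leq0\quad(n\geq3),\qquad\Delta(-\log q)\leq0\quad(n=2).
\end{equation}
For $n\geq3$, the Michael--Simon inequality \cite{MS73} gives
\begin{equation}\label{eq:sobolev}
\Bigl(\int_M\abs\varphi^{\frac{2n}{n-2}}\Bigr)^{\frac{n-2}n}\leq C(n)\int_M\abs{\na\varphi}^2
\end{equation}
for every compactly supported Lipschitz function $\varphi$ on $\Sigma$.

The size of $\Sing M$ enters only through the following standard cutoff functions. We give a construction that does not presuppose area bounds at singular points.

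\begin{lemma}\label{lem:cutoff}
Let $M$ be admissible in $U$ and let $E\subset U$ be compact. There are compactly supported Lipschitz functions $\chi_k\colon\Sigma\to[0,1]$ such that $\chi_k\to1$ pointwise on $M\cap E$ and $\int_{M\cap E}\abs{\na\chi_k}^2\to0$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(U;[0,1])$ with $\zeta=1$ near $E$, and put $Z=\Sing M\cap\spt\zeta$. Let $n\geq3$. A compact set of finite $\mcH^{n-2}$-measure has zero capacity for the kernel $\abs X^{2-n}$ \cite[Theorem 8.7]{Mat95}. By Evans' theorem \cite[Chapter III]{Lan72}, $Z$ therefore carries a finite measure $\sigma$ whose potential $\phi(X)=\int\abs{X-Y}^{2-n}\,\rd\sigma(Y)$ equals $+\infty$ on $Z$. If $n=2$, then $Z$ is finite and we put $\phi(X)=\sum_{Y\in Z}\log(d/\abs{X-Y})$, with $d$ the diameter of $\spt\zeta$.

In both cases $\phi$ is lower semicontinuous and nonnegative on $\spt\zeta$. It is smooth on $M$, and superharmonic there by \eqref{eq:superharmonic}. Put $\theta_k=(1-\phi/k)_+$. By properness, $\chi_k=\zeta\theta_k$ has compact support in $\Sigma$. Testing $\Delta\phi\leq0$ with $\zeta^2\theta_k$ gives
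\[
\int_M\zeta^2\abs{\na\theta_k}^2\leq2\int_M\zeta\abs{\na\theta_k}\abs{\na\zeta}.
\]
Thus $\zeta\abs{\na\theta_k}$ is bounded in $L^2$. It tends to zero pointwise, hence in $L^1$, because $M$ has finite area. So the right-hand side tends to zero.
\end{proof}

Let $\zeta\in C^1_c(U)$. Using $\zeta\chi_k$ in \eqref{eq:stability} and letting $k\to\infty$, we get
\begin{equation}\label{eq:L2}
\int_M\abs A^2\zeta^2\leq\int_M\abs{\na\zeta}^2 .
\end{equation}
Next let $\psi\in C^1(G)$ and $\xi\in C_c^1(U;\mbR^{n+1})$. Minimality gives $\int_M\Div_M(\chi_k\psi(\nu)\xi)=0$. Since $\abs{\na(\psi\circ\nu)}\leq\Lip(\psi)\abs A$, we obtain in the limit
\begin{equation}\label{eq:weighted}
\Bigl\lvert\int_M\psi(\nu)\Div_M\xi\Bigr\rvert\leq\Lip(\psi)\int_M\abs A\abs\xi .
\end{equation}
The choice $\psi\equiv1$ shows that $\abs M$ is stationary in $U$.

\subsection{Varifolds}

We use the following standard facts about $n$-varifolds. For the first four, see \cite{Sim83}.
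\begin{enumerate}[(V1)]
\item If $V$ is stationary, then $r^{-n}\norm V(B_r(X))$ is nondecreasing in $r$. If $V$ is also integral and $X\in\spt\norm V$, this ratio is at least $\omega_n$.
\item A sequence of stationary integral varifolds with locally bounded mass subconverges to a stationary integral varifold.
\item A stationary integral varifold in $\mbR^{n+1}$ supported in a hyperplane $P$ is an integer multiple of $\abs P$.
\item Tangent cones of a stationary integral varifold are stationary, integral and dilation invariant. On such a cone $\mfC$ we have $X\in T_X\mfC$ almost everywhere. The \emph{spine} $\mcS(\mfC)$ is the linear subspace of translations preserving $\mfC$. Every tangent cone of $\mfC$ at $Y$ has $Y$ in its spine.
\item Let $V$ be stationary and integral, and let $k\geq0$. The set of points of $\spt\norm V$ at which every tangent cone has $\dim\mcS(\mfC)\leq k$ has Hausdorff dimension at most $k$ \cite{Alm00,Whi97}.
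\end{enumerate}

For $\psi\in C^1(G)$, let $\psi V$ be the measure $\psi(P)\,\rd V(X,P)$. Its first variation is
\[
\delta(\psi V)(\xi)=\int\psi(P)\Div_P\xi(X)\,\rd V(X,P).
\]

\begin{lemma}[cf.\ \cite{Hut86b,Aie24}]\label{lem:flat}
Let $\mfC\neq0$ be a stationary integral cone with $\delta(\psi\mfC)=0$ for all $\psi\in C^1(G)$. Then $\mfC$ is a hyperplane cone.
\end{lemma}

\begin{proof}
Define a finite measure $\lambda$ on $G$ by $\lambda(E)=\omega_n^{-1}\mfC(B_1\times E)$. For $\psi\geq0$, the varifold $\psi\mfC$ is stationary, and its mass in $B_R$ is $\omega_nR^n\int\psi\,\rd\lambda$. By (V1), its density at every point is at most $\int\psi\,\rd\lambda$.

At $\norm\mfC$-almost every $X$, the rescalings of $\mfC$ converge as varifolds to $\theta\abs{T_X\mfC}$ for some integer $\theta\geq1$. At such a point $\psi\mfC$ has density $\theta\psi(T_X\mfC)$, so $\psi(T_X\mfC)\leq\int\psi\,\rd\lambda$ for all $\psi\geq0$. Letting $\psi$ decrease to the indicator function of $\{T_X\mfC\}$, we find $\lambda(\{T_X\mfC\})\geq1$. Hence, outside a null set, $T_X\mfC$ takes only finitely many values $P_1,\dots,P_N$.

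Choose $\psi_a\geq0$ with $\psi_a(P_b)=\delta_{ab}$. Then $\mfC=\sum_a\psi_a\mfC$. Each $\psi_a\mfC$ is stationary and integral, and is supported in $P_a$ because $X\in T_X\mfC$ almost everywhere. Now apply (V3).
\end{proof}

\section{A subsolution of the Jacobi equation}\label{sec:subsolution}

Let $n\geq3$ and write $\mcN=\{p_1,\dots,p_m\}$. Choose a three-dimensional subspace $L\supset\mcN$ and put $\Gamma=L\cap\mbS^n$. On $\mbS^n$ we define
\[
z_j(y)=\langle y,p_j\rangle,\qquad a=\min_j(1-z_j),\qquad t(y)=\abs{\pi_{L^\perp}y}.
\]
Since $2a=\dist^2(\cdot,\mcN)$ for the Euclidean distance, we have $t^2\leq2a\leq4$.

\subsection{Subsolutions and their maxima}

Call a smooth function $f$ on an open set $O\subset\mbS^n$ a \emph{subsolution} if $\mcL(f\circ\nu)\geq0$ on $\nu^{-1}(O)$ for every two-sided minimal immersion. Identify $T_XM$ with $T_\nu\mbS^n$, so that $\rd\nu=-A$. As $\Delta\nu$ is normal to $\mbS^n$, the chain rule gives
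\begin{equation}\label{eq:composition}
\mcL(f\circ\nu)=\tr(A\mcQ_fA),\qquad\text{where }\mcQ_f=\na^2_{\mbS^n}f+f\,\mathrm{Id}.
\end{equation}
Thus $f$ is a subsolution as soon as $\tr(S\mcQ_fS)\geq0$ for all trace-free symmetric $S$.

The function $t$ is a subsolution on $\{t>0\}$. Indeed, $N=\pi_{L^\perp}\nu$ satisfies $\Delta N=-\abs A^2N$, so $\Delta\abs N\geq\langle N,\Delta N\rangle/\abs N=-\abs A^2\abs N$.

\begin{lemma}\label{lem:max}
Suppose that near each point of $\mbS^n$ the function $F$ is a maximum of finitely many subsolutions. Then $F$ is Lipschitz, and $\mcL(F\circ\nu)\geq0$ weakly on every two-sided minimal immersion.
\end{lemma}

\begin{proof}
Both claims are local, and the first is clear. Locally $u=F\circ\nu=\max_iu_i$, with $u_i$ smooth and $\Delta u_i\geq-\abs A^2u_i\geq-\abs A^2u$. By convexity, the Laplacian of $k^{-1}\log\sum_ie^{ku_i}$ is at least a convex combination of the $\Delta u_i$, hence at least $-\abs A^2u$. These functions converge uniformly to $u$ as $k\to\infty$.
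\end{proof}

\subsection{Near the prescribed normals}

Put $\alpha=\frac{n-1}{2n}<\frac12$. Fix $a_0\in(0,n^{-2})$ so small that the caps $\{1-z_j\leq a_0\}$ are pairwise disjoint and
\begin{equation}\label{eq:a0}
\alpha(2a_0)^{\alpha-1}(n^{-2}-a_0)\geq1 .
\end{equation}

\begin{lemma}\label{lem:cap}
For $0<\epsilon\leq a_0$, the function $f_\epsilon=(a+\epsilon)^\alpha-2\epsilon^\alpha$ is a subsolution on $\{a<a_0\}$. It is negative on $\mcN$, and $-1\leq f_\epsilon<2$ on $\mbS^n$.
\end{lemma}

\begin{proof}
The last sentence follows from $-\epsilon^\alpha\leq f_\epsilon\leq a^\alpha-\epsilon^\alpha$. On the $j$-th cap $a=1-z_j$, and we also write $a$ for $a\circ\nu$. Since $A$ is trace-free, the square of each of its eigenvalues is at most $\frac{n-1}n\abs A^2$. Therefore
\[
\Delta a=(1-a)\abs A^2,\qquad
\abs{\na a}^2\leq\tfrac{n-1}n\abs A^2\bigl(1-(1-a)^2\bigr)\leq2\tfrac{n-1}n\,a\abs A^2 .
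\]
Using $2(1-\alpha)\frac{n-1}n=1-n^{-2}$ and \eqref{eq:a0}, we get
\[
\Delta(f_\epsilon\circ\nu)
=\alpha(a+\epsilon)^{\alpha-1}\Bigl(\Delta a-(1-\alpha)\frac{\abs{\na a}^2}{a+\epsilon}\Bigr)
\geq\alpha(a+\epsilon)^{\alpha-1}(n^{-2}-a)\abs A^2\geq\abs A^2 .
\]
Since $f_\epsilon\geq-1$, it follows that $\mcL(f_\epsilon\circ\nu)\geq0$.
\end{proof}

\subsection{Near the great sphere}

Define
\[
w=B+\sum_{j=1}^mz_j\log(1-z_j),
\]
where the constant $B$ is so large that $2B>5m$ and $w\geq2$ on $\{a\geq a_0\}$. Then $w\leq B$, and $w$ is smooth off $\mcN$ and tends to $-\infty$ at $\mcN$. We set $w=-\infty$ on $\mcN$. On the two-sphere $\Gamma$, the Laplacian acts on functions of $z=z_j$ by $f\mapsto((1-z^2)f')'$. This gives $(\Delta_\Gamma+2)\bigl(z\log(1-z)\bigr)=-2-3z\geq-5$, and so
\begin{equation}\label{eq:w}
(\Delta_\Gamma+2)w\geq2B-5m>0\quad\text{on }\Gamma\setminus\mcN .
\end{equation}

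\begin{lemma}\label{lem:band}
There are $K,\tau>0$ with $K\tau^2\leq1$ such that $g=w+Kt^2$ is a subsolution on $\{w>-2\}\cap\{t<\tau\}$.
\end{lemma}

\begin{proof}
Consider the compact set of pairs $(y,S)$, where $y\in\Gamma$, $w(y)\geq-2$, and $S$ is a trace-free symmetric endomorphism of $T_y\mbS^n=T_y\Gamma\oplus L^\perp$ with $\abs S=1$. At points of $\Gamma$ we have $\mcQ_{t^2}=2\pi_{L^\perp}$. Hence
\[
\tr(S\mcQ_gS)=q_1+Kq_2,\qquad q_1=\tr(S\mcQ_wS),\quad q_2=2\abs{\pi_{L^\perp}S}^2 .
\]
If $q_2=0$, then $S$ vanishes on $L^\perp$ and is a trace-free symmetric endomorphism of the plane $T_y\Gamma$. In that case $S^2=\frac12\pi_{T_y\Gamma}$. Since $\Gamma$ is totally geodesic, \eqref{eq:w} gives $q_1=\frac12(\Delta_\Gamma+2)w>0$. So $q_2$ is bounded away from zero on the compact subset $\{q_1\leq0\}$, and we can fix $K>0$ with $q_1+Kq_2>0$ for all pairs.

With this $K$, the points of $\{w\geq-2\}\subset\mbS^n$ at which $\tr(S\mcQ_gS)\leq0$ for some trace-free symmetric $S$ of norm one form a compact set disjoint from $\Gamma$. Choose $\tau\in(0,K^{-1/2}]$ such that $t\geq\tau$ on this set, and use \eqref{eq:composition}.
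\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{thm:subsolution}]
For $0<\epsilon\leq a_0$, consider the continuous function $h=\max\{f_\epsilon,g\}$. We claim that near each point $y$ with $t(y)<\tau$, it is a maximum of subsolutions. Only a function that attains the maximum at $y$ matters near $y$.
\begin{itemize}
\item If $f_\epsilon(y)=h(y)$, then $w(y)\leq f_\epsilon(y)<2$. So $a(y)<a_0$, and Lemma \ref{lem:cap} applies.
\item If $g(y)=h(y)$, then $w(y)\geq f_\epsilon(y)-Kt(y)^2>-2$, and Lemma \ref{lem:band} applies.
\end{itemize}
This proves the claim.

We now choose three constants in turn. Since $h\leq B+K+2$ for every $\epsilon$, there is $\kappa>0$, independent of $\epsilon$, such that
\begin{equation}\label{eq:outer}
\kappa t>h\quad\text{on }\{t\geq\tau\}.
\end{equation}
Since $2\alpha<1$, there is $\tau'\in(0,\tau)$ with $(\tau'^2/2)^\alpha>\kappa\tau'$. Finally, $h\geq f_\epsilon\geq(t^2/2)^\alpha-2\epsilon^\alpha$, so we can fix $\epsilon$ so small that
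\begin{equation}\label{eq:inner}
h>\kappa t\quad\text{on }\{t=\tau'\}.
\end{equation}
Define
\[
F=\begin{cases}h&\text{on }\{t\leq\tau'\},\\ \max\{h,\kappa t\}&\text{on }\{t>\tau'\}.\end{cases}
\]
By \eqref{eq:inner}, $F=h$ in a neighborhood of $\{t\leq\tau'\}$. By \eqref{eq:outer}, $F=\kappa t$ in a neighborhood of $\{t\geq\tau\}$. In between, both $h$ and $\kappa t$ are locally maxima of subsolutions. Hence Lemma \ref{lem:max} applies. On $\mcN$ we have $F=f_\epsilon<0$.
\end{proof}

\section{A curvature estimate for normals of rank at most three}\label{sec:curvature}

Let $M$ be admissible in $B_1$. Multiply the function $F$ of Theorem \ref{thm:subsolution} by a positive constant so that $F\leq-2$ on $\mcN$, and put $u=F\circ\nu$. In this section $C$ denotes constants depending only on $n$ and $\mcN$. Below the level zero, $u$ satisfies a Caccioppoli inequality of the usual form.

\begin{proposition}\label{prop:caccioppoli}
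Let $s\in[-2,-1]$ and $v=(u-s)_+$. For every $\zeta\in C^1_c(B_1)$,
\begin{equation}\label{eq:caccioppoli}
\Bigl(\int_M\abs{v\zeta}^{\frac{2n}{n-2}}\Bigr)^{\frac{n-2}n}\leq C\int_Mv^2\abs{\na\zeta}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $b=2+\max\abs F$, so that $v\leq b$. Where $v>0$ we have $u\leq v-1\leq(1-b^{-1})v$. Let $\varphi$ be a compactly supported Lipschitz function on $\Sigma$. Test $\mcL u\geq0$ with $v\varphi^2$, and then apply \eqref{eq:stability} to $v\varphi$:
\begin{align*}
\int_M\abs{\na(v\varphi)}^2-\int_Mv^2\abs{\na\varphi}^2
&=\int_M\langle\na u,\na(v\varphi^2)\rangle\leq\int_M\abs A^2uv\varphi^2\\
&\leq(1-b^{-1})\int_M\abs A^2v^2\varphi^2\leq(1-b^{-1})\int_M\abs{\na(v\varphi)}^2 .
\end{align*}
Thus $\int_M\abs{\na(v\varphi)}^2\leq b\int_Mv^2\abs{\na\varphi}^2$. Combine this with \eqref{eq:sobolev}, take $\varphi=\zeta\chi_k$ with $\chi_k$ from Lemma \ref{lem:cutoff} for $E=\spt\zeta$, and let $k\to\infty$.
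\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
\emph{Step 1. If $\varepsilon_0$ is small, then $u\leq-1$ on $M\cap B_{1/2}$.}
For $i\geq0$, set
\[
r_i=\tfrac12+2^{-i-1},\qquad s_i=-1-2^{-i},\qquad I_i=\int_{M\cap B_{r_i}}(u-s_i)_+^2 .
\]
Since $(F+2)_+\leq C\dist(\cdot,\mcN)$, we have $I_0\leq C\varepsilon_0$. The part of $M\cap B_{r_i}$ where $u>s_{i+1}$ has area at most $4^{i+1}I_i$. Apply \eqref{eq:caccioppoli} with $s=s_{i+1}$ and with $\zeta\in C_c^1(B_{r_i})$ such that $\zeta=1$ on $B_{r_{i+1}}$ and $\abs{\na\zeta}\leq2^{i+3}$. By H\"older's inequality,
\[
I_{i+1}\leq C4^iI_i\,(4^{i+1}I_i)^{2/n}\leq C_1\,16^iI_i^{1+2/n},\qquad C_1=C_1(n,\mcN).
\]
Choose $\varepsilon_0$ so that $C_1I_0^{2/n}\leq16^{-n/2}$. Induction gives $I_i\leq16^{-in/2}I_0\to0$, which proves the claim.

\emph{Step 2. The curvature bound.}
By Step 1, $\Delta u\geq-\abs A^2u\geq\abs A^2$ weakly on $M\cap B_{1/2}$. Put $\bar u=u-\min F$, so that $0\leq\bar u\leq C$. Let $0\leq\phi\in C_c^\infty(B_{1/2})$, and take $\chi_k$ from Lemma \ref{lem:cutoff} for $E=\spt\phi$. Then
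\[
\int_M\abs A^2\phi\chi_k\leq-\int_M\langle\na u,\na(\phi\chi_k)\rangle
=\int_M\bar u\chi_k\Delta\phi+\int_M\langle\bar u\na\phi-\phi\na u,\na\chi_k\rangle .
\]
The last integral tends to zero, because $\abs{\na u}\leq C\abs A$ is square integrable on $M\cap E$ by \eqref{eq:L2}. Hence
\[
\int_M\abs A^2\phi\leq C\int_M(\Delta\phi)_+ .
\]
Take $\phi=\zeta\,(\abs X^2+\rho^2)^{1-n/2}$, where $0<\rho<1$ and $\zeta\in C_c^\infty(B_{1/2};[0,1])$ is a fixed function equal to $1$ on $B_{1/4}$. On $M\cap B_{1/4}$ we have $\Delta\phi\leq0$ by \eqref{eq:superharmonic}. Elsewhere $\abs{\Delta\phi}\leq n\abs{D^2\phi}\leq C$, uniformly in $\rho$. Letting $\rho\to0$ proves the theorem.
\end{proof}

\section{Regularity and precompactness}\label{sec:regularity}

Let $V_j=\abs{M_j}$ be as in Theorem \ref{thm:main}. These varifolds are stationary by \eqref{eq:weighted}. By (V2), after passing to a subsequence, they converge to a stationary integral varifold $V\in\overline{\mathscr V}(\Lambda)$. Since $0\in\spt\norm{V_j}$, (V1) gives $\norm V(\overline{B_1})\geq\omega_n$, so $V\neq0$.

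Define measures on $B_2$ by $\mu_j(E)=\int_{M_j\cap E}\abs{A_j}^2$. By \eqref{eq:L2} and (V1), a further subsequence converges weakly to a Radon measure $\mu$, and
\begin{equation}\label{eq:morrey}
r^{2-n}\mu(B_r(X))\leq C(n,\Lambda)(2-\abs X)^{-n}\quad\text{for }X\in B_2,\ 0<2r<2-\abs X .
\end{equation}
Applying the Cauchy--Schwarz inequality in \eqref{eq:weighted} and letting $j\to\infty$, we get
\[
\abs{\delta(\psi V)(\xi)}\leq\Lip(\psi)\,\mu(\spt\xi)^{1/2}\,\norm\xi_{L^2(\norm V)}
\]
for all $\psi\in C^1(G)$ and $\xi\in C^1_c(B_2;\mbR^{n+1})$.

By a \emph{blow-up} of $V$ we mean a limit $W=\lim_i(\bseta_{X_i,r_i})_\#V$, where $r_i\to0$ and the points $X_i\in\spt\norm V$ converge to a point of $B_2$. It is nonzero, stationary and integral. Rescaling the last inequality, we obtain, for $\xi\in C^1_c(B_R;\mbR^{n+1})$,
\begin{equation}\label{eq:blowup}
\abs{\delta(\psi W)(\xi)}\leq\Lip(\psi)\,\norm\xi_{L^2(\norm W)}\,
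\liminf_{i\to\infty}\bigl(r_i^{2-n}\mu(B_{Rr_i}(X_i))\bigr)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:cones}
If a blow-up $\mfC$ of $V$ is a cone with $\dim\mcS(\mfC)\geq n-2$, then it is a hyperplane cone.
\end{proposition}

\begin{proof}
Fix $\psi\in C^1(G)$. By \eqref{eq:morrey}, \eqref{eq:blowup} and the Riesz representation theorem, there is a unique vector field $H\in L^2_{\rm loc}(\norm\mfC)$ with $\delta(\psi\mfC)(\xi)=\int\langle H,\xi\rangle\,\rd\norm\mfC$ for all $\xi$. Choose coordinates with $\mbR^{n-2}\times\{0\}\subset\mcS(\mfC)$. By uniqueness, $H$ is invariant under translations along $\mbR^{n-2}\times\{0\}$ and homogeneous of degree $-1$. The Radon measure $\sigma=\abs H^2\norm\mfC$ is therefore invariant under these translations, and $\sigma(rE)=r^{n-2}\sigma(E)$ for all $r>0$.

Let $E_r=[0,1)^{n-2}\times\{x\in\mbR^3:\abs x<r\}$. For each integer $k\geq1$, the set $E_{1/k}$ is a disjoint union of $k^{n-2}$ translates of $k^{-1}E_1$. Hence
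\[
\sigma(E_1)=\sigma(E_{1/k})\longrightarrow\sigma\bigl([0,1)^{n-2}\times\{0\}\bigr)=0\quad\text{as }k\to\infty,
\]
where the last equality holds because $\sigma\ll\norm\mfC\ll\mcH^n$. By invariance, $\sigma=0$. So $\delta(\psi\mfC)=0$ for every $\psi$, and Lemma \ref{lem:flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit $V$ was constructed above. At a point of $\Sing_eV$ no tangent cone is a hyperplane cone. By Proposition \ref{prop:cones}, every tangent cone there has $\dim\mcS(\mfC)\leq n-3$. This is impossible for $n=2$, which proves (i). For $n\geq3$, (V5) gives (ii).

To prove (iii), let $n=3$ and suppose that points $X_i\in\Sing_eV\setminus\{X\}$ converge to $X\in B_2$. Put $r_i=\abs{X_i-X}$. Along a subsequence, $(X_i-X)/r_i$ converges to a unit vector $Y$, and $(\bseta_{X,r_i})_\#V$ converges to a cone $\mfC_0$. For each fixed $s>0$ we then have
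\[
(\bseta_{X_i,sr_i})_\#V\to(\bseta_{Y,s})_\#\mfC_0 .
\]
Let $\mfC$ be a tangent cone of $\mfC_0$ at $Y$. A diagonal argument gives a further subsequence and radii $\rho_i\to0$ with $(\bseta_{X_i,\rho_i})_\#V\to\mfC$. By (V4), $Y\in\mcS(\mfC)$. So Proposition \ref{prop:cones} shows that $\mfC$ is a hyperplane cone, and each of its hyperplanes contains $Y$.

Let $\mcN=-\mcN$ be the set of all unit normals to these hyperplanes. It is finite and lies in the three-dimensional space $Y^\perp$. Let $\varepsilon_0$ be the corresponding constant from Theorem \ref{thm:curvature}. The even function $\dist^2(\cdot,\mcN)$ is continuous on $G$ and vanishes $\mfC$-almost everywhere. We can therefore fix an index $i$ such that $\overline{B_{\rho_i}(X_i)}\subset B_2$ and
\[
\rho_i^{-3}\int_{\overline{B_{\rho_i}(X_i)}\times G}\dist^2(\cdot,\mcN)\,\rd V<\varepsilon_0 .
\]
The same inequality holds for $V_j$ when $j$ is large. Apply Theorem \ref{thm:curvature} to $\bseta_{X_i,\rho_i}(M_j)\cap B_1$, whose area is bounded independently of $j$, and let $j\to\infty$. By lower semicontinuity,
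\[
\int_{B_{\rho_i/4}(X_i)}\frac{\rd\mu(Z)}{\abs{Z-X_i}}<\infty .
\]
Consequently $r^{-1}\mu(B_r(X_i))\leq\int_{B_r(X_i)}\abs{Z-X_i}^{-1}\,\rd\mu(Z)\to0$ as $r\to0$. By \eqref{eq:blowup}, every tangent cone $\mfC'$ of $V$ at $X_i$ satisfies $\delta(\psi\mfC')=0$ for all $\psi$. By Lemma \ref{lem:flat}, $\mfC'$ is a hyperplane cone. This contradicts $X_i\in\Sing_eV$ and proves (iii).
\end{proof}

\begin{thebibliography}{HLW24}

\bibitem[Aie24]{Aie24}
N.~S. Aiex, \emph{A corrected proof of the graphical representation of a class of curvature varifolds by $C^{1,\alpha}$ multiple valued functions}, arXiv:2409.11861.

\bibitem[Alm00]{Alm00}
F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem[Bel25]{Bel25}
C.~Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. \textbf{240} (2025), 1--34.

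\bibitem[HLW24]{HLW24}
H.~Hong, H.~Li, and G.~Wang, \emph{On $\delta$-stable minimal hypersurfaces in $\mathbb R^{n+1}$}, arXiv:2407.03222.

\bibitem[Hut86a]{Hut86a}
J.~E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. \textbf{35} (1986), 45--71.

\bibitem[Hut86b]{Hut86b}
J.~E. Hutchinson, \emph{$C^{1,\alpha}$ multiple function regularity and tangent cone behaviour for varifolds with second fundamental form in $L^p$}, Proc. Sympos. Pure Math. \textbf{44} (1986), 281--306.

\bibitem[Lan72]{Lan72}
N.~S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem[Luc26]{Luc26}
M.~Luchese, \emph{$C^{1,\alpha}$ regularity of $W^{2,2}$ $Q$-valued maps with small Laplacian}, arXiv:2611.17317.

\bibitem[Mat95]{Mat95}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

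\bibitem[MS73]{MS73}
J.~H. Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[MX26]{MX26}
P.~Minter and Z.~Xiao, \emph{An optimal regularity theory for immersed stable minimal hypersurfaces with small singular set}, arXiv:2605.05041.

\bibitem[Sch77]{Sch77}
R.~Schoen, \emph{Existence and regularity theorems for some geometric variational problems}, Ph.D. thesis, Stanford University, 1977.

\bibitem[SS81]{SS81}
R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[SSY75]{SSY75}
R.~Schoen, L.~Simon, and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Sim83]{Sim83}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, 1983.

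\bibitem[SW07]{SW07}
L.~Simon and N.~Wickramasekera, \emph{Stable branched minimal immersions with prescribed boundary}, J. Differential Geom. \textbf{75} (2007), 143--173.

\bibitem[Sta26]{Sta26}
S.~Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces}, arXiv:2611.14409.

\bibitem[Ton05]{Ton05}
Y.~Tonegawa, \emph{On stable critical points for a singular perturbation problem}, Comm. Anal. Geom. \textbf{13} (2005), 439--459.

\bibitem[WZ26]{WZ26}
G.~Wang and X.~Zhang, \emph{Regularity of branched stable minimal immersed hypersurfaces}, arXiv:2607.29632.

\bibitem[Whi97]{Whi97}
B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.

\bibitem[Wic08]{Wic08}
N.~Wickramasekera, \emph{A regularity and compactness theory for immersed stable minimal hypersurfaces of multiplicity at most 2}, J. Differential Geom. \textbf{80} (2008), 79--173.

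\bibitem[Wic14]{Wic14}
N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. (2) \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
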